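\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prp}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{conj}[tm]{Conjecture}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Sim}{\mathrm{Sim}}

\title{The Complexity of Avoiding a Forbidden Submatrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed $0,1$-matrix $F$, we study the problem of deciding whether the rows and
columns of a given matrix can be permuted so that $F$ does not occur as a submatrix.
Three small choices of $F$ give well-known polynomial cases: the consecutive ones
property, chordal bigraphs, and cocomparability bigraphs. We show that such cases are
sporadic. Call $F$ reduced if no two consecutive rows, and no two consecutive columns,
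are equal. We prove that the problem is NP-complete for all but finitely many reduced
matrices $F$, and that repeating rows or columns of $F$ preserves NP-completeness. No
connectivity is required of $F$. The same results hold when rows and columns must be
permuted simultaneously. In that setting we also prove that recognizing strongly chordal
digraphs is NP-complete, which settles a question of Hell, Hern\'andez-Cruz, Huang, and Lin.
\end{abstract}

\section{Introduction} \label{intro}

In this paper we ask which forbidden submatrices define classes of bipartite graphs that
can be recognized efficiently. All our matrices have entries $0$ and $1$. An
{\em ordering} of a matrix $M$ consists of a linear ordering of its rows and a linear
ordering of its columns. It is {\em $F$-free} if no submatrix of the reordered matrix is
equal to $F$. For a fixed matrix $F$, let $\Ord(F)$ be the problem of deciding whether a
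given matrix has an $F$-free ordering. Let $\Sim(F)$ be the same problem for square
matrices, with rows and columns required to receive the same ordering. Thus $\Ord(F)$
concerns bi-adjacency matrices of bigraphs, and $\Sim(F)$ concerns adjacency matrices of
digraphs. The systematic study of these permutation problems goes back to Klinz, Rudolf,
and Woeginger \cite{krw}.

The best known examples come from the three matrices
\[
\begin{pmatrix}1&0&1\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad
\mbox{\em Slash}=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Avoiding the first is the consecutive ones property \cite{bl}. A bi-adjacency matrix has a
$\Gamma$-free ordering exactly when the bigraph is chordal \cite{af,hks,lub}. Hell, Huang,
Lin, and McConnell \cite{hhlm} named the bigraphs with {\em Slash}-free orderings
cocomparability bigraphs, and characterized them by the absence of edge-asteroids. In all
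three cases $\Ord(F)$ is polynomial; see \cite{hhl} for more of the history. Since these
classes have such a good theory, one would like to know how far the list continues.

Hardness results have so far been obtained for particular patterns and families. Goldberg,
Golumbic, Kaplan, and Shamir \cite{ggks} proved that $\Ord(F)$ is NP-complete when $F$ is a
single row $1010\dots01$ of length at least five. Deineko, Rudolf, and Woeginger \cite{drw}
found an NP-complete family of two-by-two matrices. Dam\'asdi, Keszegh, P\'alv\"olgyi, and
Singh \cite{dkps} proved NP-completeness when no two rows may alternate $m$ times, for each
$m\geq 4$. The closest general result concerns graphs \cite{dgr,hmr}. Confirming a
conjecture of Duffus, Ginn, and R\"odl, Kun and Ne\v{s}et\v{r}il \cite{kn} showed that
{\em ordering a graph so as to avoid a fixed $2$-connected, non-complete, ordered graph is
NP-complete}. Their method plants copies of the pattern along a hypergraph of large girth,
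and $2$-connectivity guarantees that no other copies arise.

Size alone does not make a matrix pattern hard: an all-one matrix of any size gives a
trivial problem. We therefore call $F$ {\em reduced} if no two consecutive rows, and no
two consecutive columns, are equal. Collapsing each run of equal rows and each run of equal
columns turns any $F$ into a reduced matrix $F^\circ$.

Our main theorem states that {\em both $\Ord(F)$ and $\Sim(F)$ are NP-complete whenever
$F^\circ$ has at least $50{,}000$ rows or columns, and also whenever $F$ has at least $16$
distinct rows or $16$ distinct columns}. Consequently, unless P $=$ NP, {\em only finitely
many reduced matrices $F$ make $\Ord(F)$ polynomial}. We have not tried to optimize the
constants, and we do not determine the exact list of exceptions. The criteria behind the
theorem already apply to some two-by-three matrices.

The theorem covers patterns that are far from $2$-connected. For instance, the bigraph of a
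checkerboard is disconnected, and so is the bigraph of its complement. We use three
reductions. One plants copies of $F$, in the manner of \cite{kn}, and applies when $F$ has
a distinguished $2$-connected piece. Another replaces $2$-connectivity by a weaker property
that depends on the order of the rows. The third uses dense matrices and a canonical Ramsey
theorem. A structural argument shows that every large reduced matrix is covered by one of
the three.

Under simultaneous permutations even the $\Gamma$ matrix turns out to be hard. The digraphs
accepted by $\Sim(\Gamma)$ are called {\em strongly chordal}. Hell, Hern\'andez-Cruz, Huang,
and Lin \cite{hhhl} gave polynomial recognition algorithms for symmetric digraphs,
tournaments, and balanced digraphs, and left the general case open. We prove that
{\em recognizing strongly chordal digraphs is NP-complete}.

The paper is arranged as follows. Section~\ref{tools} prepares some facts about linear
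orderings. Section~\ref{sparse} contains the two sparse reductions, and Section~\ref{dense}
the dense one. In Section~\ref{main} we combine them to prove the main theorem. Finally,
Section~\ref{conseq} treats strongly chordal digraphs and describes the cases that remain.

\section{Orderings and constraints} \label{tools}

Throughout, $F$ is a fixed matrix with $k$ rows and $\ell$ columns, and constants may depend
on $F$. A {\em line} is a row or a column, and $\overline F$ is obtained from $F$ by
exchanging $0$ and $1$. Both of our problems are in NP. We call $F$ {\em hard} if both are
NP-complete. Clearly $F$, $F^T$, and $\overline F$ are either all hard or all not hard.

We shall handle the two problems together. An $F$-free ordering of $M$ is {\em robust} if it
remains $F$-free when any number of zero columns are put in front and any number of zero rows
at the bottom. To prove that $F$ is hard, it is enough to give a polynomial reduction from an
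NP-hard problem in which positive instances yield a matrix $M$ with a robust $F$-free
ordering, and negative instances yield a matrix $M$ with no $F$-free ordering. Indeed, the
square matrix $\left(\begin{smallmatrix}0&M\\0&0\end{smallmatrix}\right)$ is then an
equivalent instance of $\Sim(F)$.

\begin{lemma} \label{sweep}
Let $H$ be a graph of maximum degree at most $d$. Let $C_v$, $v\in V(H)$, be disjoint sets of
size at least $(d+1)t$, whose union is linearly ordered. Then there are $t$-element sets
$A_v\subseteq C_v$ and an ordering $<$ of $V(H)$ such that all of $A_u$ precedes all of $A_v$
whenever $u<v$ are adjacent.
\end{lemma}

\pf Scan the union in order, and let each unfinished vertex $v$ collect the elements of $C_v$.
When $v$ holds $t$ elements it is finished, these elements form $A_v$, and the unfinished
neighbours of $v$ discard what they hold. A vertex discards at most $d$ times, and fewer than
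$t$ elements each time, so every vertex finishes. Order the vertices by the time they finish.
\qed

\begin{prp} \label{reduce}
If $F^\circ$ is hard, then $F$ is hard.
\end{prp}

\pf Let $M$ have $n$ lines and let $t=\max(k,\ell)$. Form $M'$ by replacing each line of $M$
with $nt$ copies. Given an $F^\circ$-free ordering of $M$, order $M'$ accordingly, keeping the
copies of each line consecutive. Suppose $F$ occurs, and choose one line from each run of equal
lines of $F$. Consecutive chosen lines differ, so they are copies of different lines of $M$.
This gives an occurrence of $F^\circ$ in $M$, a contradiction.

Conversely, take an $F$-free ordering of $M'$. Apply Lemma~\ref{sweep}, with $H$ complete, to
the rows and to the columns. We obtain an ordering of $M$ such that $M'$ contains this ordered
matrix with every line repeated $t$ times in succession. This ordering is $F^\circ$-free. For
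simultaneous orderings the argument is the same, with vertices copied instead of lines.
\qed

\medskip
The next lemma is a bounded-degree form of the temporal sparse incomparability lemma of Kun
and Ne\v{s}et\v{r}il \cite{kn}. We prove the version we need, using the random construction of
Erd\H{o}s and Hajnal \cite{eh}. A list of tuples, or of pairs of sets, over a set $V$ is
{\em bounded} if both the size of its members and the number of members involving any one
element of $V$ are at most a constant. Tuples may have repeated entries.

\begin{lemma} \label{lifts}
Fix $g\geq 2$. From a bounded list of tuples over $V$ one can construct, in polynomial time,
disjoint sets $C_v$, $v\in V$, called {\em clouds}, and for each tuple $(v_1,\dots,v_j)$ a family
of {\em lifts} $(w_1,\dots,w_j)$, with distinct entries $w_i\in C_{v_i}$, such that:
\begin{description}
\item{(a)} the incidence graph of cloud elements and lifts has no cycle of length at most $2g$;
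\item{(b)} for every ordering of the union of the clouds there is an ordering of $V$ under which
each tuple has a lift with the following property: if $i<i'$ and $v_i\leq v_{i'}$, then $w_i$
precedes $w_{i'}$.
\end{description}
\end{lemma}

\pf Let $r\geq 2$ bound the length of the tuples. Let $H$ be the graph on $V$ joining elements
that occur in a common tuple, let the constant $d$ bound its degrees, and put
$\varepsilon=1/(r(d+1))$. Call two tuples adjacent if they share an element. Colour the tuples
greedily, with a constant number $q$ of colours, so that distinct tuples at distance at most $g$
receive different colours.

We claim that for some constant $N$, with $\varepsilon N$ an integer, there is a $q$-coloured
family $\cal H$ of $r$-tuples of distinct elements of $[N]=\{1,\dots,N\}$ with two properties. Its
incidence graph has no cycle of length at most $2g$, and every product of $r$ subsets of size
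$\varepsilon N$ contains a tuple of each colour. To see this, choose each tuple in each colour
independently with probability $N^{1-r+1/(2g)}$. A cycle through $j$ tuples involves at most
$j(r-1)$ elements, so the expected number of short cycles is $O(\sqrt N)$. The expected number of
tuples of a given colour in a given product is $\Omega(N^{1+1/(2g)})$, and there are at most
$q2^{rN}$ choices of colour and product. By the inequalities of Markov and Chernoff, for large $N$
some outcome has fewer than $N$ short cycles and at least $N$ tuples of each colour in each
product. Deleting a tuple from each short cycle proves the claim.

Put $C_v=\{v\}\times[N]$. The lifts of $(v_1,\dots,v_j)$ are the tuples
$((v_1,h_1),\dots,(v_j,h_j))$, one for each $(h_1,\dots,h_r)\in\cal H$ of the same colour.

Consider a cycle through at most $g$ lifts. The underlying tuples are within distance $g$ of each
other, so by the colouring, different lifts on the cycle come from different members of $\cal H$.
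Different elements of one lift have different second coordinates. Hence the cycle projects to a
closed walk in the incidence graph of $\cal H$ that never backtracks. Such a walk contains a cycle,
a contradiction. This proves (a).

For (b), apply Lemma~\ref{sweep} with $t=r\varepsilon N$, and cut each $A_v$ into $r$ consecutive
parts of size $\varepsilon N$. By the choice of $\cal H$, each tuple has a lift in which every $w_i$
lies in the $i$-th part of $A_{v_i}$. This lift has the required property.
\qed

\medskip
Let $Y,Z$ be disjoint subsets of an ordered set. The pair $(Y,Z)$ {\em alternates $m$ times} if some
increasing sequence of $m$ elements lies alternately in $Y$ and in $Z$, starting in either set. We
shall use the fact that $2$-colouring a $3$-uniform hypergraph of maximum degree four, with no
monochromatic edge, is NP-complete \cite{dd}. The padding step in the next proof is the one used in
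\cite{dkps}.

\begin{lemma} \label{alt}
For each $m\geq 3$ it is NP-hard to decide, for a bounded list of pairs of disjoint subsets of $V$,
whether $V$ has an ordering in which no pair alternates $m$ times.
\end{lemma}

\pf Take a hypergraph as above. For each vertex $v$ introduce elements $v^0,v^1$. For each edge
$\{v_1,v_2,v_3\}$ introduce new elements $x_1,x_2,x_3$, and put $P_i=\{v_i^0,x_i\}$ and
$Q_i=\{v_i^1,x_{i+1}\}$, with subscripts modulo three.

For $m=3$ we use the pairs $(P_i,Q_i)$. In a solution, one of $P_i,Q_i$ entirely precedes the other,
so $x_i<x_{i+1}$ if and only if $v_i^0<v_i^1$. The three comparisons $x_i<x_{i+1}$ cannot all hold or
all fail. Hence colouring $v$ by the order of $v^0,v^1$ leaves no edge monochromatic. Conversely,
given a proper colouring, order each triple $x_1,x_2,x_3$ as the colours dictate, and place $v^0$ and
$v^1$ on the appropriate opposite sides of all these triples.

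For $m=4$ we add an element $v^2$ for each vertex and an element $x_0$ for each edge. We put
$R_i=\{v_i^2,x_0\}$ and use the pairs $(P_i,Q_i\cup R_i)$, $(Q_i,P_i\cup R_i)$, $(R_i,P_i\cup Q_i)$.
View a solution as a cyclic ordering. Each of $P_i,Q_i,R_i$ is consecutive among these six elements,
so $(x_0,x_i,x_{i+1})$ and $(v_i^2,v_i^0,v_i^1)$ have the same cyclic orientation. Cutting the circle
at $x_0$, we see that the three orientations at an edge are not all equal. Hence the orientations of
the triples $(v^2,v^0,v^1)$ form a proper colouring. Conversely, given a proper colouring, put the
added elements in front of the ordering described for $m=3$.

To pass from $m$ to $m+2$, give each pair $(Y,Z)$ its own $m+2$ new elements, and replace it by the
pairs $(Y\cup\{p\},Z\cup\{p'\})$ for all distinct new elements $p,p'$. A solution of the old instance
extends to the new one by putting the new elements first. On the other hand, suppose $(Y,Z)$
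alternates $m$ times. Two of its new elements lie in the same one of the $m+1$ gaps determined by the
alternating sequence, so one of the new pairs alternates $m+2$ times.
\qed

\medskip
A row of a matrix {\em fits} the pair $(Y,Z)$ if there is a weakly increasing map from its positions
to $Y\cup Z$ that sends the ones to $Y$ and the zeros to $Z$. A matrix fits $(Y,Z)$ if each of its rows
does. A matrix is {\em mixed} if it has both $(0\ 1)$ and $(1\ 0)$ as submatrices. Thus a matrix is not
mixed exactly when all its rows are monotone in the same direction.

\begin{cor} \label{fit}
Let $B$ be a fixed mixed matrix. It is NP-hard to decide, for a bounded list of pairs of disjoint
subsets of $V$, whether $V$ has an ordering under which $B$ fits none of the pairs.
\end{cor}

\pf Let $s$ be the largest number of runs in a row of $B$. Put $m=s+1$ if there are rows with $s$ runs
beginning with $0$ and also with $1$, and put $m=s$ otherwise. Since $B$ is mixed, $m\geq 3$. A row with
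$j$ runs fits $(Y,Z)$ exactly when there is an alternating sequence of length $j$ starting in the set
indicated by its first entry. It follows that $(Y,Z)$ alternates $m$ times if and only if $B$ fits
$(Y,Z)$ or $(Z,Y)$. So we may take an instance of Lemma~\ref{alt} and list each pair in both orders.
\qed

\section{Linked rows and blocks} \label{sparse}

Call two rows of $F$ {\em neighbours} if they have ones in at least two common columns. We say that $F$
is {\em linked} if $k\geq2$ and there is a sequence of rows, from the first row to the last, in which
successive rows are neighbours. This property places no restriction on the rows outside the sequence.

\begin{prp} \label{linked}
Suppose $F$ is linked, and the matrix $B$ formed by its nonzero columns is mixed. Then $F$ is hard.
\end{prp}

\pf Take an instance of Corollary~\ref{fit} for $B$. For a pair $(Y,Z)$, call a vector
$\gamma\in\{0,1\}^k$ {\em allowed} at $v\in Y\cup Z$ if $\gamma=0$, or if $v\in Y$ and $\gamma$ has first
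coordinate $1$, or if $v\in Z$ and $\gamma$ has first coordinate $0$. Form a tuple with one position
$(j,v,\gamma)$ for each $j\in[\ell]$, each $v\in Y\cup Z$, and each $\gamma$ allowed at $v$. The entry at
this position is $v$, and positions are listed in order of increasing $j$. Apply Lemma~\ref{lifts} with
$g=2$, so that two lifts share at most one element.

The columns of $M$ are the elements of the clouds. For each lift we create $k$ new rows, one for each
coordinate. The column at position $(j,v,\gamma)$ of the lift reads $\gamma$ in these rows, and columns
outside the lift read $0$. The row for the first coordinate is the {\em special row} of the lift.

Suppose the instance is negative, and consider any ordering of $M$. Under the ordering of $V$ given by
Lemma~\ref{lifts}(b), $B$ fits some pair $(Y,Z)$. Take a lift of its tuple as in (b). Its $k$ rows appear
in some order, with the special row in place $i$, say. Let $\gamma_j$ be the vector that reads as the
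$j$-th column of $F$ when the rows are in this order. Since row $i$ of $B$ fits $(Y,Z)$, and the zero
vector is allowed everywhere, there are $v_1\leq\dots\leq v_\ell$ with $\gamma_j$ allowed at $v_j$. The
columns at the positions $(j,v_j,\gamma_j)$ appear in order of increasing $j$, and they form an occurrence
of $F$.

Suppose the instance is positive. Order the columns by a solution, keeping each cloud consecutive. Keep
the rows of each lift consecutive. For a lift belonging to $(Y,Z)$, choose $i$ such that row $i$ of $B$
does not fit $(Y,Z)$, and put the special row in place $i$ among its $k$ rows. Assume that $F$ occurs,
possibly after padding with zero lines. Rows with ones in two common columns belong to the same lift.
Since $F$ is linked, the first and last rows of the occurrence belong to the same lift, and hence so do
all the rows between them. Thus the occurrence uses exactly the $k$ rows of this lift, and its $i$-th row
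is the special row. Each of its nonzero columns lies in a cloud from $Y$ if the special row has a $1$
there, and in a cloud from $Z$ otherwise. So row $i$ of $B$ fits $(Y,Z)$, a contradiction. The ordering is
therefore $F$-free and robust.
\qed

\medskip
For example, Proposition~\ref{linked} shows that
$\left(\begin{smallmatrix}1&1&1\\1&0&1\end{smallmatrix}\right)$ is hard.

We now view a matrix as a bigraph whose vertices are the lines and whose edges are the ones. A
{\em block} is a maximal $2$-connected subgraph with at least four vertices, and we identify it with the
corresponding submatrix. A line with two ones in a block belongs to that block. Two blocks share at most
one line. If they share a line, there is no edge between their remaining lines; if they are disjoint,
there is at most one edge between them.

\begin{prp} \label{block}
Suppose $F$ has a block $B$ with a zero entry, and no other block of $F$ has a submatrix equal to $B$ up
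to permutations of rows and columns. Then $F$ is hard.
\end{prp}

\pf We use a set of row variables and a disjoint set of column variables. An {\em assignment} maps the
rows of $B$ to row variables and the columns of $B$ to column variables. We extend it to $F$ by giving each
other row the variable of the nearest preceding row of $B$, or of the first row of $B$ if none precedes it,
and likewise for columns. This produces a tuple of length $k+\ell$. Given a bounded list of assignments,
apply Lemma~\ref{lifts} with $g=k+\ell$. The rows and columns of $M$ are the elements of the clouds of row
variables and column variables respectively. We plant a copy of $F$ on each lift, and make all other
entries zero. There are no conflicts, as two lifts share at most one line. The matrix $M$ has two properties.

\begin{description}
\item{(1)} Every $F$-free ordering of $M$ yields an ordering of the variables under which no listed
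assignment is weakly increasing on both the rows and the columns of $B$.
\item{(2)} If an ordering of $M$, possibly padded with zero lines, contains $F$, then in some lift the
planted copy of $B$, with the inherited ordering, is equal to $B$.
\end{description}

For (1), use Lemma~\ref{lifts}(b). A weakly increasing assignment has a weakly increasing extension, so one
of its lifts would be an occurrence of $F$. For (2), consider the occurrence of $B$ inside an occurrence of
$F$. By Lemma~\ref{lifts}(a), each of its cycles lies in a single lift. Any two of its edges lie on a common
cycle, so all of it lies in a single lift, and hence in one block of the planted copy of $F$. By assumption
this block is the planted copy of $B$.

Suppose first that $B$ is mixed, and let it have $p$ rows. Take an instance of Corollary~\ref{fit} for $B$,
with $V$ as the set of column variables. Give each pair $(Y,Z)$ its own row variables $\xi_1,\dots,\xi_p$.
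List all assignments that map the rows of $B$ bijectively to these variables, and map each column into $Y$
or into $Z$ according as the row sent to $\xi_1$ has $1$ or $0$ in that column.

If the instance is negative, then under any ordering of the variables $B$ fits some pair. Map the rows of $B$
to the variables of this pair in increasing order. The row sent to $\xi_1$ fits the pair, so there is a listed
assignment that is weakly increasing on rows and on columns. By (1), $M$ has no $F$-free ordering.

If the instance is positive, order $V$ by a solution. For each pair, choose $i$ such that row $i$ of $B$ does
not fit it, and put $\xi_1$ in place $i$ among $\xi_1,\dots,\xi_p$. Order $M$ accordingly, keeping each cloud
consecutive. In every planted copy of $B$ belonging to this pair, the $i$-th row lies in the cloud of $\xi_1$,
and so it fits the pair. Hence no planted copy is equal to $B$, and by (2) the ordering is $F$-free and robust.

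If $B^T$ is mixed we transpose $F$. So we may assume that all rows of $B$ are monotone in the same direction,
and that the same is true of the columns. Choose a zero entry of $B$, in row $b$ and column $c$. Each of these
two lines has exactly two runs. Given variables $\alpha,\alpha',\beta,\beta'$, assign the rows in the two runs
of $c$ to $\alpha$ and $\alpha'$ respectively, and the columns in the two runs of $b$ to $\beta$ and $\beta'$
respectively. If $\alpha<\alpha'$ and $\beta<\beta'$, this assignment is weakly increasing. If instead
$\alpha'<\alpha$ or $\beta'<\beta$, and the clouds are consecutive, then the planted copy of $B$ has a line that
is monotone in the wrong direction, and so it is not equal to $B$. By (1) and (2), the assignment expresses
exactly the constraint that $\alpha<\alpha'$ and $\beta<\beta'$ do not both hold.

Now take the row variables $v^0,v^1$ and the column variables $x_1,x_2,x_3$ from the proof of Lemma~\ref{alt}.
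Two of our constraints express that $x_i<x_{i+1}$ if and only if $v_i^0<v_i^1$. As in that proof, all these
constraints can be satisfied exactly when the hypergraph is $2$-colourable.
\qed

\section{Long alternations} \label{dense}

The preceding reductions do not apply to a pattern such as
$\left(\begin{smallmatrix}1&0&1&0&\cdots\\0&1&0&1&\cdots\end{smallmatrix}\right)$, whose bigraph and complement
are both forests. For such patterns we count {\em changes}, that is, pairs of consecutive unequal entries in a
row. In a positive instance every row will have too few changes for $F$ to occur. In a negative instance we must
find all rows of $F$, in the correct order. For this we use the following consequence of Leeb's theorem on
canonical orderings; see \cite[Definition 1.1 and Theorem 1.2]{rrsss}.

\begin{tm}[Leeb] \label{leeb}
For all $m$ and $t$ there is an $N$ with the following property. For every linear ordering of the $m$-element
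subsets of $[N]$, there are a $t$-element set $X\subseteq[N]$, an index $j\in[m]$, and a direction (increasing or
decreasing), such that any two $m$-element subsets of $X$ with different $j$-th smallest elements are ordered by
these elements, in that direction.
\end{tm}

\begin{prp} \label{long}
Suppose $F$ is reduced, and all but at most $h$ of its columns are equal to one of two vectors $\gamma,\gamma'$.
If $\ell\geq 4(h+20)^2$, then $F$ is hard.
\end{prp}

\pf Call the other columns {\em exceptional}. They divide the remaining columns into at most $h+1$
{\em stretches}. In each stretch $\gamma$ and $\gamma'$ alternate, so every row of $F$ is constant or alternating
there. A row in which $\gamma$ and $\gamma'$ differ has at least $\ell-2h-1$ changes. Put $b=\ell-2h-3$.

It is NP-complete to decide, for a family $\cal S$ of subsets of $V$, whether $V$ can be ordered so that each
member of $\cal S$ is a union of at most two intervals \cite{ggks}. Given $V$ and $\cal S$, let the columns of $M$
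consist of disjoint copies $V_1,\dots,V_N$ of $V$, where $N$ is a sufficiently large constant. We identify rows
with sets of columns and add them modulo two. A copy of a member of $\cal S$ in some $V_i$ has {\em cost} four. A
{\em tail} is the union of an initial or a final segment of the sequence $V_1,\dots,V_N$, and has cost one. The
matrix $M$ has one row for each formal sum of such sets with total cost at most $b$. Since $b$ is a constant, $M$
has polynomial size.

If the instance is positive, list $V_1,\dots,V_N$ in turn, each ordered by a solution, and order the rows
arbitrarily. Every row has at most $b$ changes, and at most $b+1<\ell-2h-1$ after padding. So this ordering is
$F$-free and robust.

From now on suppose the instance is negative, and fix an ordering of $M$. A {\em chain of cost $c$} is a sequence
of disjoint sets of columns $K_1,K_2,\dots$, called {\em cells}, together with sums $T_1,T_2,\dots$, each of cost at
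most $c$, such that $T_i$ is disjoint from all earlier cells and contains all later cells.

\medskip
\noindent{\bf Claim.} {\em If $c(n+2)\leq b$, then every sufficiently long chain of cost $c$ has a subchain of $n$
cells with the following property. Given any sequence of $k$ sums of sets $T_i$ from the subchain, there are $k$ rows
of $M$, occurring in that order, which agree with these sums on the $n$ cells.}

\medskip
Put $m=n+2$. Each set $U$ of $m$ indices gives a row $\sum_{i\in U}T_i$ of $M$, so the ordering of the rows orders
these sets. Take $X$ and $j$ from Theorem~\ref{leeb}, with $|X|=n+1+km$. Let $W$ consist of the $km$ elements of $X$
that follow its first $j-1$ elements, and let $u_1<\dots<u_{n+1}$ be the remaining elements. Cut $W$ into parts
$W_1,\dots,W_k$ of $m$ consecutive elements, numbered in the direction given by the theorem. Our subchain has the
indices $u_1,\dots,u_n$.

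Let the $k$ given sums have index sets $U_1,\dots,U_k$. Add $u_{n+1}$ to $U_x$ if necessary to make $m-|U_x|$ even,
and then fill $U_x$ up to size $m$ with elements of $W_x$. This does not alter the sum on our $n$ cells: the set
$T_{u_{n+1}}$ misses them, and the sets indexed by $W_x$, of which we added an even number, all agree on them. The
enlarged $U_x$ has at most $j-1$ elements before $W$ and at most $m-j$ after $W$, so its $j$-th smallest element lies
in $W_x$. Hence the $k$ rows occur in the required order, which proves the Claim.

\medskip
Since the instance is negative, each $V_i$ contains a copy $S_i$ of a member of $\cal S$, and five {\em witness}
columns on which $S_i$ reads $1,0,1,0,1$ in our ordering. Consider the interval of the ordering spanned by these five
columns. Among the $N$ intervals, at least $\sqrt N$ are pairwise disjoint, or at least $\sqrt N$ have a common column.

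\medskip
\noindent{\bf Case 1.} Many of the intervals are pairwise disjoint.

By the Erd\H{o}s--Szekeres theorem we may keep many of them whose indices, read from left to right, are monotone.
Group these into successive triples $i,i',i''$. Each triple gives a cell of seven columns: one witness of $V_i$, the
five witnesses of $V_{i'}$, and one witness of $V_{i''}$. The corresponding set $T$ is the sum of $S_{i'}$ and the
tail of all copies beyond $V_{i''}$ in the direction of our monotone sequence. We obtain a long chain of cost five.
Its cells appear from left to right, and each $T$ reads $0,1,0,1,0,1,0$ on its own cell.

We distribute the columns of $F$, in order, over a sequence of cells. Before each stretch we leave one cell empty.
The stretch is then cut into groups of seven columns, each filling a cell, followed by at most six single columns.
Each single column, and each exceptional column, occupies the second column of a cell of its own. The number of cells
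is $n\leq \ell/7+8h+7$. Since $\ell\geq147h+168$, we have $5(n+2)\leq b$, and we may take these cells from the Claim.

It remains to express each row of $F$ as a sum of the sets $T$. We decide from left to right which sets to include.
At any point the sum chosen so far has a constant value $e$ on the remaining cells, and including the next set changes
$e$. At a cell holding one column, we include its set exactly when the required entry differs from $e$. At the empty
cell before a stretch, we make $e$ equal to the first entry of the row in that stretch. If the row is constant on the
stretch, we include none of the sets of its groups. If it alternates, we include them all; each group then alternates
starting with the current $e$, and the next group starts with the opposite value. Thus every row of $F$ is represented,
and by the Claim $F$ occurs in $M$.

\medskip
\noindent{\bf Case 2.} Many of the intervals have a common column.

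Let $p_i$ and $q_i$ be their left and right ends. Every $p_i$ precedes every $q_{i'}$. Using the Erd\H{o}s--Szekeres
theorem twice, we may assume that both $p_i$ and $q_i$ are monotone in $i$. List the cells $\{p_i,q_i\}$ in increasing
order of $p_i$, and take for each cell the tail that begins with $V_i$ and contains the later cells. This is a long
chain of cost one, in which each $T$ contains its own cell. Sums of these sets can take any prescribed constant value
on each cell.

Put $t=2h+6$. Since $\ell\geq h+(h+1)(2t+1)$, some stretch contains $2t+1$ consecutive columns
$f_{-t},\dots,f_0,\dots,f_t$. The columns of $F$ before $f_0$ form its left part, and the others form its right part.
If the $q_i$ increase along the chain, match $f_{-a}$ with $f_{t-a}$ for $a=1,\dots,t$. If they decrease, match
$f_{-a}$ with $f_a$, and list the right part in reverse. In both cases matched columns are equal, and the matching
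preserves the order of the two lists. We can therefore merge the lists into a single list of $n=\ell-t$ items, each
being a matched pair or an unmatched column.

Since $n+2\leq b$, we may assign these items in order to the $n$ cells given by the Claim. Columns of the left part go
to the columns $p_i$, and columns of the right part go to the columns $q_i$. They then appear in the same order as in
$F$. Each row of $F$ prescribes just one value on each cell, so by the Claim $F$ occurs in $M$.
\qed

\section{Large patterns} \label{main}

We now show that the three reductions cover all large reduced matrices. Call a block {\em rich} if it has two zero
entries lying in different rows and different columns.

\begin{prp} \label{rich}
If $F$ or $\overline F$ has a rich block, then $F$ is hard.
\end{prp}

\pf Among the rich blocks of $F$ and $\overline F$, choose a block $B$ with the most lines. We may assume it is a block
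of $F$. By Proposition~\ref{block} we are done unless another block $B'$ of $F$ contains a permuted copy of $B$. Then
$B'$ is also rich, and has at least as many lines as $B$. A block with a zero entry has at least three rows and three
columns.

If $B$ and $B'$ share a line, delete it from both. If they are disjoint but joined by an edge, delete one end of that
edge. We are left with disjoint submatrices $B_1,B_2$ with no edge between them. Each has at least two rows, two
columns, a zero entry, and a one entry. In $\overline F$, the rows of $B_1$ and the columns of $B_2$ form a complete
bigraph, and so do the rows of $B_2$ and the columns of $B_1$. A zero of $B_1$ and a zero of $B_2$ give two disjoint
edges between these complete bigraphs, so their lines induce a $2$-connected subgraph of $\overline F$. A one of $B_1$
and a one of $B_2$ show that the block containing this subgraph is rich. It has more lines than $B$, a contradiction.
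\qed

\medskip
The next statement, with an unspecified constant, follows from the Ramsey theorem for matrices in \cite{doov}. A direct
argument gives a small constant.

\begin{prp} \label{sixteen}
If $F$ has at least $16$ distinct columns, then $F$ or $\overline F$ has a rich block.
\end{prp}

\pf Suppose not. Each of the matrices
\[
R_1=\begin{pmatrix}1&1&0\\0&1&1\\1&0&1\end{pmatrix},\qquad
R_2=\begin{pmatrix}1&1&0&0\\0&1&1&0\\0&0&1&1\\1&0&0&1\end{pmatrix},
\]
\[
R_3=\begin{pmatrix}1&1&0&0\\1&1&1&0\\0&1&1&1\\0&0&1&1\end{pmatrix},\qquad
R_4=\begin{pmatrix}1&1&0&0\\1&1&1&0\\1&1&1&1\\1&1&1&1\end{pmatrix}
\]
is $2$-connected and has two zeros in different rows and columns. So none of them occurs, in any order, in $F$ or in
$\overline F$. Order the distinct columns of $F$ by inclusion. A chain of six columns would contain $R_4$. Hence, by
Dilworth's theorem, there are four pairwise incomparable columns $a,b,c,d$.

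A row that is not constant on a set of columns {\em splits} it into two parts, according to its entries. We claim that
on any three of our columns, the three possible splits do not all occur. The rows $100,010,001$ cannot all occur, as
they form $R_1$ in $\overline F$; say $100$ is missing. By incomparability, $110$ and $101$ occur. Then $011$ is missing,
because of $R_1$, and so the first column is never split from the other two.

Now consider the splits of $\{a,b,c,d\}$ that occur. If only one of them separates a certain pair of columns, then by
incomparability both of the complementary rows giving this split occur. By the claim, at most two splits into equal
parts occur.

Suppose two occur, say $ab|cd$ and $ad|bc$. The claim applied to $a,b,c$ excludes $b|acd$, and by symmetry it excludes
every split with a singleton part. Both rows of each of the two splits therefore occur, and we obtain $R_2$. Suppose
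only $ab|cd$ occurs. Exactly one of $a|bcd$ and $b|acd$ occurs, since $a\neq b$ and by the claim; similarly for $c$ and
$d$. We may assume the splits are $a|bcd$, $ab|cd$, and $abc|d$. Both rows of each occur, and we obtain $R_3$. Finally,
if no split into equal parts occurs, then at least three singletons are split off, contrary to the claim.
\qed

\begin{prp} \label{three}
Suppose $F$ is reduced, and three distinct vectors $\gamma_1,\gamma_2,\gamma_3$ each occur at least eight times as
columns of $F$. Then $F$ is hard.
\end{prp}

\pf By Propositions~\ref{rich} and~\ref{sixteen}, we may assume that neither $F$ nor $\overline F$ has a rich block, and
that $F$ has at most $15$ distinct columns.

Suppose first that $F$ is linked; the case where $\overline F$ is linked is symmetric. If the nonzero columns of $F$ form
a mixed matrix, we apply Proposition~\ref{linked}. Otherwise the rows of that matrix are monotone, so its equal columns
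are consecutive. Some $\gamma_i$ is not a constant vector. As $F$ is reduced, there is a zero column between any two
successive occurrences of $\gamma_i$. So $F$ has two zero columns, and $\overline F$ is linked. Moreover, $\overline F$
contains the complement of $\gamma_i$, an all-one column, and the complement of $\gamma_i$, in this order. These columns
are nonzero, and some row reads $0,1,0$ on them. Hence Proposition~\ref{linked} applies to $\overline F$.

Now suppose that neither $F$ nor $\overline F$ is linked. Call a vector {\em repeated} if it occurs at least twice as a
column of $F$. Every repeated vector has different entries in the first and last rows. Name these two rows $o$ and $z$
in such a way that two of our vectors, say $\gamma_1,\gamma_2$, have $0$ in $o$ and $1$ in $z$.

We claim that every repeated vector $\delta$ has $0$ in $o$ and $1$ in $z$. Otherwise $\delta$ has $1$ in $o$ and $0$ in
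$z$. Take a row $x$ in which $\gamma_1$ and $\gamma_2$ differ. One of them agrees with $\delta$ in $x$. If the common
entry is $1$, then $x$ is a neighbour of both $o$ and $z$ in $F$. If it is $0$, the same holds in $\overline F$. Either
way we have a contradiction.

Choose a row $u$ in which $\gamma_1,\gamma_2,\gamma_3$ are not all equal. After renumbering, and complementing $F$ if
necessary (which exchanges the names $o$ and $z$), we may assume that $\gamma_1$ and $\gamma_2$ have $1$ in $u$, and that
some row $u'$ has $1$ in $\gamma_1$ and $0$ in $\gamma_2$. The rows $z,u,u'$ and all columns equal to $\gamma_1$ or
$\gamma_2$ lie in one block $B$. This block has a zero entry and at least $16$ columns. By Proposition~\ref{block}, it
suffices to show that no other block has $16$ or more columns.

Suppose $B'$ is such a block. Two of its columns are equal to the same vector $\delta$. The row $z$ has ones in both, so
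$z$ belongs to $B'$. Hence $z$ is the only common line of $B$ and $B'$, and there is no edge between their other lines.
Let $w\neq z$ be a row of $B'$ in which $\delta$ has a $1$. In $\overline F$, the rows $o,u,u',w$ and the columns
$\delta,\delta,\gamma_1,\gamma_2$ form the matrix
\[
\begin{pmatrix}1&1&1&1\\1&1&0&0\\1&1&0&1\\0&0&1&1\end{pmatrix}.
\]
This matrix is $2$-connected and lies in a rich block of $\overline F$, a contradiction.
\qed

\medskip
We can now prove the main theorem.

\begin{tm} \label{maintm}
The problems $\Ord(F)$ and $\Sim(F)$ are both NP-complete if either of the following holds:
\begin{description}
\item{(i)} $F$ has at least $16$ distinct rows, or at least $16$ distinct columns;
\item{(ii)} $F^\circ$ has at least $50{,}000$ rows, or at least $50{,}000$ columns.
\end{description}
In particular, both problems are NP-complete for all but finitely many reduced matrices $F$.
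\end{tm}

\pf Part (i) follows from Propositions~\ref{rich} and~\ref{sixteen}, applied to $F$ or $F^T$. For (ii), by
Proposition~\ref{reduce} and transposition we may assume that $F$ is reduced and $\ell\geq50{,}000$. By (i) we may assume
that $F$ has at most $15$ distinct columns. If three of them occur at least eight times each, we apply
Proposition~\ref{three}. Otherwise all but at most $13\cdot 7=91$ columns are equal to one of two vectors. Since
$4(91+20)^2=49{,}284$, we may apply Proposition~\ref{long}.
\qed

\section{Conclusions} \label{conseq}

For some natural families our criteria give a complete answer. The complement of a permutation matrix of order at least
three is a rich block. The permutation matrices of order two are {\em Slash} and the identity, and both define the
cocomparability bigraphs \cite{hhlm}. Hence Proposition~\ref{rich} yields the following dichotomy.

\begin{cor}
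Let $F$ be a permutation matrix. Then $\Ord(F)$ is polynomial if $F$ has order at most two, and NP-complete otherwise.
\qed
\end{cor}

Next we show that the polynomial algorithms for $\Gamma$-free orderings cannot be extended to digraphs, unless P $=$ NP.
For sets $A,B$ of vertices, we write $A<B$ if all of $A$ precedes all of $B$.

\begin{tm} \label{gamma}
Recognizing strongly chordal digraphs is NP-complete, even for digraphs without loops.
\end{tm}

\pf We assemble an adjacency matrix from {\em gadgets}, which are submatrices on specified rows and columns. No row and no
column belongs to two gadgets, and all entries outside the gadgets are zero. The row and the column of one vertex never
belong to the same gadget, so there are no loops. Since the bigraph of $\Gamma$ is connected, an ordering is $\Gamma$-free
exactly when it is $\Gamma$-free on each gadget.

A {\em switch} has two sets of rows $X,X'$ and two columns $y,y'$. The rows in $X$ read $11$, and the rows in $X'$ read
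$10$. It is $\Gamma$-free if and only if $X'<X$ or $y'<y$.

A {\em fork} $(a,B,p)$ has a row $a$ reading $10$, a set of rows $B$ reading $11$, and a row $p$ reading $01$. Its two
columns are new vertices, used nowhere else. These can be ordered to make the fork $\Gamma$-free if and only if $a<B$ or
$p<B$. As $\Gamma$ is symmetric, the transpose of a fork imposes the same condition on columns.

We can now enforce a {\em precedence} $a<b$ using only the rows of $a$ and $b$. Take new vertices $b',b'',p$, the fork
$(a,\{b,b',b''\},p)$, and the transposed fork $(b',\{p\},b'')$. The second gadget requires $b'<p$ or $b''<p$, so the first
requires $a<b$. Conversely, if $a<b$, we satisfy both by appending $b',b'',p$ to the end of the ordering. By transposing,
we can also enforce $a<b$ using only the columns of $a$ and $b$.

Take an instance of 3-SAT. For each occurrence $i$ of a literal we create a switch with rows $X_i,X'_i$ and columns
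$y_i,y'_i$. For every occurrence $j$ of the opposite literal, $X_i$ contains a vertex $x_{ij}$ and $X'_i$ contains a vertex
$x'_{ij}$. Using columns, we enforce $x_{ij}<x'_{ji}$ for each such ordered pair $i,j$. Using rows, we enforce
$y_i<y'_j$, $y_j<y'_m$, and $y_m<y'_i$ for each clause with occurrences $i,j,m$. Every vertex of a switch takes part in
exactly one precedence, so no row or column is used twice.

Given a $\Gamma$-free ordering, call $i$ {\em selected} if $X'_i<X_i$. Opposite occurrences $i,j$ are not both selected,
since this would give $x'_{ij}<x_{ij}<x'_{ji}<x_{ji}<x'_{ij}$. Each clause has a selected occurrence, since otherwise
$y'_i<y_i<y'_j<y_j<y'_m<y_m<y'_i$. So the selected literals can all be made true, and this satisfies the formula.

Conversely, given a satisfying assignment, require $X'_i<X_i$ for each true occurrence and $y'_i<y_i$ for each false one,
together with the precedences. A cycle among the vertices $x_{ij},x'_{ij}$ would need two opposite true occurrences. A cycle
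among the vertices $y_i,y'_i$ would need a clause with three false occurrences. Hence the requirements are acyclic. Any
linear extension can be completed, by placing the auxiliary vertices as above, to a $\Gamma$-free ordering.
\qed

\medskip
We end with the cases that remain for $\Ord(F)$. Up to transposing, complementing, and reversing the rows or the columns,
the reduced matrices with at most four lines are $(1)$, $(1\ 0)$, $(1\ 0\ 1)$, $\Gamma$, and {\em Slash}. The problem is
polynomial for all of them. The example after Proposition~\ref{linked} has five lines and is hard. Theorem~\ref{maintm}
leaves finitely many reduced matrices undecided, and we expect none of them to give a new polynomial case.

\begin{conj}
If $F$ is reduced and has at least five lines, then $\Ord(F)$ is NP-complete.
\end{conj}

A proof of this conjecture would show that consecutive ones matrices, chordal bigraphs, and cocomparability bigraphs are
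the only nontrivial tractable classes defined by one reduced matrix. A classification of all matrices would also have to
deal with those obtained by repeating lines of the five matrices above.

\end{document}
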